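# The exact decay profile in the singular perturbation of coercive Kirchhoff equations with weak dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\varepsilon u''+(1+t)^{-p}u'+m(|A^{1/2}u|^2)Au=0$ for $0\le p\le1$, with $A$ coercive and $m$ nondegenerate. We bound the solution, and its distance from the parabolic limit, by weights that are sharp up to constants independent of both $\varepsilon$ and $t$. For $p>0$ the bounds cover the passage from overdamped to oscillatory motion at times of order $\varepsilon^{-1/(2p)}$. For $p=0$ they solve the endpoint problem posed by Ghisi and Gobbino. We also correct the parabolic solution so that its relative error is $O(\varepsilon)$ for all times.

## 1. Setting and results

Let $A$ be a self-adjoint operator on a real Hilbert space $H$, whose spectrum has infimum $\nu>0$. Let $m:[0,\infty)\to(0,\infty)$ be locally Lipschitz, with $\mu:=\inf m>0$. Fix $p\in[0,1]$ and write
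$$s=1+t,\qquad b=s^{-p},\qquad a=\frac b\varepsilon,\qquad B(t)=\int_0^ta,\qquad \tau(t)=\int_0^t\frac1b .$$
For $(u_0,u_1)\in D(A)\times D(A^{1/2})$ we consider
$$\varepsilon u_\varepsilon''+bu_\varepsilon'+m(|A^{1/2}u_\varepsilon|^2)Au_\varepsilon=0,\qquad u_\varepsilon(0)=u_0,\quad u_\varepsilon'(0)=u_1,\tag{1.1}$$
$$bu'+m(|A^{1/2}u|^2)Au=0,\qquad u(0)=u_0.\tag{1.2}$$

We write $f\lesssim g$ if $f\le Cg$ for all sufficiently small $\varepsilon$ and all $t$ in the stated range (by default $t\ge0$), with **$C$ independent of $\varepsilon$ and $t$**. Constants may depend on $A,m,p$ and the data. The notation $f\asymp g$ means $f\lesssim g\lesssim f$. The letter $\eta$ denotes a small positive constant that may change from line to line.

Put $\rho=u_\varepsilon-u$. Removing the usual initial layer from $\rho'$ gives $r'=\rho'-\theta_0e^{-B}$, where $\theta_0=u_1-u'(0)$. Define
$$E_\varepsilon=m(0)|A^{1/2}u_\varepsilon|^2+\varepsilon|u_\varepsilon'|^2,\qquad \mathcal E_\varepsilon=|Au_\varepsilon|^2+\varepsilon|A^{1/2}u_\varepsilon'|^2+b^2|u_\varepsilon'|^2,$$
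$$\Delta_1=|A^{1/2}\rho|^2+\varepsilon|r'|^2,\qquad \Delta_2=|A\rho|^2+\varepsilon|A^{1/2}r'|^2+b^2|r'|^2 .$$
By coercivity, $E_\varepsilon\lesssim\mathcal E_\varepsilon$ and $\Delta_1\lesssim\Delta_2$. For $j=1,2$, let $(\mathrm H_j)$ denote the assumption $(u_0,u_1)\in D(A^{1+j/2})\times D(A^{j/2})$.

### Previous results

Global existence for small $\varepsilon$ is due to Yamazaki and to Ghisi and Gobbino; see [2, 3]. The best estimates known to me that are uniform in $\varepsilon$ in the coercive case are the following. We use them as our starting point.

**Theorem A** (Ghisi–Gobbino [1, Theorems 2.1–2.3]). *Let $\beta>0$, with $\beta<2\mu\nu$ if $p=0$, and put $W_\beta=\exp(-\beta\int_0^tb)$.*

- *Problem (1.2) has a unique global solution, and $|Au|^2+b^2|u'|^2\lesssim e^{-2\mu\nu\tau}$.*
- *For small $\varepsilon$, problem (1.1) has a unique global solution in $C^2(H)\cap C^1(D(A^{1/2}))\cap C^0(D(A))$, and $\mathcal E_\varepsilon+|u_\varepsilon'|^2\lesssim W_\beta$.*
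- *Under $(\mathrm H_j)$, $\Delta_j\lesssim\varepsilon^2W_\beta$.*

Theorem 2.4 of [1] shows that no weight $W$ independent of $\varepsilon$, with $W'/(bW)\to-\infty$, can replace $W_\beta$. The true size as a function of $(\varepsilon,t)$ is left to a heuristic in [1, §2.3], which suggests that $u_\varepsilon$ decays like a solution of a scalar equation. The Open problem in [1, §2.2] asks whether the decay estimate holds for $p=0$ and $\beta=2\mu\nu$.

For a *fixed* coercive equation with vanishing damping, the rate $e^{-B}$ as $t\to\infty$ is known in linear and semilinear settings. See Wirth [4], Cabot and Frankel [5], Ghisi and Gobbino [6], and the recent two-sided result of Luo and Xiao [7]. Exact rates for semilinear equations with constant damping are in [8]. These results do not give sharp dependence on $\varepsilon$. We shall see that the constant in front of $e^{-B}$ is exponentially large in a power of $1/\varepsilon$.

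### New results

Put $A_0=m(0)A$ and $\kappa=m(0)\nu\ge\mu\nu$. Let $\Pi$ be the orthogonal projection onto $\ker(A-\nu)$. For $\lambda>0$ define
$$\varepsilon Y_\lambda''+bY_\lambda'+\lambda Y_\lambda=0,\quad Y_\lambda(0)=1,\quad Y_\lambda'(0)=0,\qquad \Phi_\lambda=Y_\lambda^2+\frac\varepsilon\lambda Y_\lambda'^2 .\tag{1.3}$$
The hyperbolic and parabolic weights are
$$\Phi=\Phi_\kappa,\qquad \Psi=e^{-2\kappa\tau}.$$

**Theorem 1 (exact decay).**

1. *For all data, $\mathcal E_\varepsilon\lesssim\Phi$.*
2. *If $\lambda_0\ge\kappa$ is fixed and $\mathbf 1_{[\kappa,\lambda_0]}(A_0)u_0\ne0$, then $E_\varepsilon\gtrsim\Phi_{\lambda_0}$. In particular,*
$$E_\varepsilon\asymp\mathcal E_\varepsilon\asymp\Phi\qquad\text{whenever }\Pi u_0\ne0 .$$
*If $\Pi u_0=0$, then $E_\varepsilon/\Phi\to0$ as $(\varepsilon,t)\to(0,\infty)$.*
3. *If $p>0$ and $(u_0,u_1)\ne(0,0)$, then for each small $\varepsilon$ the limit $L_\varepsilon=\lim_{t\to\infty}e^{B}E_\varepsilon$ exists in $(0,\infty)$.*

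To make $\Phi$ explicit, let
$$\omega_\lambda=\frac{b-\sqrt{(b^2-4\lambda\varepsilon)_+}}{2\varepsilon},\qquad \Omega_\lambda(t)=\int_0^t\omega_\lambda .$$
For $p>0$ let
$$T_\lambda=(4\lambda\varepsilon)^{-1/(2p)},\quad N_\lambda=2\lambda T_\lambda^{1+p},\quad d_\lambda=\min\Big\{1,\ \Big|\frac s{T_\lambda}-1\Big|+N_\lambda^{-2/3}\Big\}.$$
For $p=0$ let $T_\lambda=\infty$ and $d_\lambda=1$. Unless stated otherwise, an omitted index means $\lambda=\kappa$.

**Theorem 2 (size of $\Phi$).** *We have*
$$\Phi\asymp d^{-1/2}e^{-2\Omega}\quad(s\le T),\qquad d^{1/2}e^{-2\Omega}\lesssim\Phi\lesssim d^{-1/2}e^{-2\Omega}\quad(s\ge T).$$
*For $s\ge2T$,*
$$\Phi\asymp\begin{cases}\exp\Big(-\dfrac{s^{1-p}}{(1-p)\varepsilon}+2N\displaystyle\int_0^1\sqrt{\xi^{-2p}-1}\,d\xi\Big),&0<p<1,\\[2mm] \big(e\sqrt{\kappa\varepsilon}\,s\big)^{-1/\varepsilon},&p=1.\end{cases}$$

For $p>0$ define
$$w(x)=x^{-p}-\sqrt{(x^{-2p}-1)_+},\qquad \Theta(x)=\int_0^x\big(w(\xi)-\tfrac12\xi^p\big)\,d\xi .$$
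The function $\Theta$ has exactly one positive zero $x_*$, and $x_*>1$ (Lemma 2.4). For $p=1$, $x_*=2$.

**Theorem 3 (exact decay-error estimate).** *Under $(\mathrm H_j)$,*
$$\Delta_j\lesssim\min\{1,\varepsilon s^{1+3p}\}^2\,(\Psi+\Phi).\tag{1.4}$$
*If $\Pi u_0\ne0$, there are $t_0,K_0$ independent of $\varepsilon$ such that the reverse inequality holds whenever $t\ge t_0$ and, if $p>0$, $|s-x_*T|\ge K_0\sqrt\varepsilon$.*

Thus the relative error of the parabolic approximation stops being small at times of order $\varepsilon^{-1/(1+3p)}$. A linear multiplier repairs this.

**Theorem 4 (uniform relative approximation).** *Fix $\Lambda\ge8\kappa m(0)/\mu$. Put $\mathcal M(t,\lambda)=e^{\bar\lambda\tau(t)}Y_{\bar\lambda}(t)$, where $\bar\lambda=\min\{\lambda,\Lambda\}$. Under $(\mathrm H_1)$,*
$$\big|A^{1/2}\big(u_\varepsilon(t)-\mathcal M(t,A_0)u(t)\big)\big|^2\lesssim\varepsilon^2\,\Phi(t).$$

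**The endpoint problem.** For $p=0$, Theorems 1 and 2 give
$$\mathcal E_\varepsilon(t)\lesssim\exp\Big(-\frac{1-\sqrt{1-4m(0)\nu\varepsilon}}{\varepsilon}\,t\Big)\le e^{-2\mu\nu t}.$$
This answers the Open problem of [1] affirmatively. The corresponding endpoint *decay-error* estimate is false. Indeed, if $m(0)=\mu$ and $\Pi u_0\neq0$, then $\Delta_j\asymp\min\{1,\varepsilon s\}^2e^{-2\mu\nu t}$ for $t\ge t_0$.

**The case $p>0$.** Here $\Phi\lesssim\Psi$ up to $s=x_*T$, by (2.9) and Lemma 2.4 below. The slower hyperbolic decay discovered in [1] therefore appears only after that time. At $s=T$, for $p<1$, the exponent in Theorem A has order $\varepsilon^{-(1-p)/(2p)}$, whereas the true exponent has order $\varepsilon^{-(1+p)/(2p)}$.

**Method.** The reduction to linear equations with time-dependent coefficients comes from [1]. Prüfer angles and the division into zones around a turning point are classical; see [4, 9]. Theorem 2 is an estimate of classical Airy type, and Theorem 1(3) is the Kirchhoff analogue of the fixed-equation results cited above. The main new ingredients are Lemmas 2.3 and 3.1. They compare different frequencies and different coefficients without any loss across the turning point.

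## 2. The scalar model

Fix $\Lambda>\kappa$. Estimates in this section are uniform in $\lambda\in[\kappa,\Lambda]$. Until the end of Lemma 2.3, symbols without an index refer to such a general $\lambda$.

Put $k=\sqrt{\lambda/\varepsilon}$, $h=a/(2k)$ and $w=\omega/k=h-\sqrt{(h^2-1)_+}$. For a scalar function $y$, put $\|y\|_\lambda^2=y^2+y'^2/k^2$. When $p>0$ we also use $x=s/T$; then $h=x^{-p}$, $w=w(x)$ and $N=kT$.

From the definition of $\omega$,
$$\omega\le\min\Big\{\frac{2\lambda}b,\frac a2\Big\},\qquad 0\le\omega-\frac\lambda b=\frac{\varepsilon\omega^2}b\le\frac{4\lambda^2\varepsilon}{b^3}\quad\text{if }h\ge1.\tag{2.1}$$
Let $\sigma(t)=\min\{s,T_\kappa\}^{1+p}$. Then
$$1/d_\lambda\lesssim\sigma,\qquad |d_{\lambda_1}-d_{\lambda_2}|\lesssim|\lambda_1-\lambda_2|.\tag{2.2}$$
For the first bound, $d\ge1/2$ if $x\le1/2$, and $\sigma\asymp N$ otherwise. For the second, $\partial_\lambda x=x/(2p\lambda)$, $\partial_\lambda N^{-2/3}$ is bounded, and $d=1$ for $x\ge2$.

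The pair $(X,Z)=e^{B/2}(Y,-Y'/k)$ solves
$$X'=k(hX-Z),\qquad Z'=k(X-hZ).\tag{2.3}$$
Set
$$R=X^2+Z^2=e^B\Phi,\quad S=2XZ,\quad Q=X^2-Z^2,\quad J=R-hS,\quad D=J/R .$$
Differentiation gives
$$R'=2khQ,\qquad S'=2kQ,\qquad Q'=2k(hR-S),\qquad (J/h)'=(1/h)'R.\tag{2.4}$$
Since $J(0)=1$ and $1/h$ is nondecreasing, $J>0$.

**Proposition 2.1.** *For $s\le T$, $\Phi\asymp d^{-1/2}e^{-2\Omega}$. For $s\ge T$,*
$$D\Phi\asymp d^{1/2}e^{-2\Omega},\qquad d\lesssim D\le2 .$$

*Proof.* **Step 1: the overdamped zone.** For $s\le T$, the function $z=Z/X$ solves
$$z'=k(w-z)(1/w-z),\qquad z(0)=0 .$$
Here $w$ is nondecreasing, so comparison gives $0\le z\le w\le1$. Hence $z$ is nondecreasing, and
$$Y>0,\qquad 0\le-Y'/Y\le\omega,\qquad \Phi\asymp Y^2\qquad(s\le T).\tag{2.5}$$
For $s<T$ let $G=Ye^{\Omega}(1-zw)/\sqrt{1-w^2}$. Using $Y'/Y=-kz$ and $wz'=k(w-z)(1-zw)$, we find
$$0\le(\log G)'=\frac{w'(w-z)}{(1-w^2)(1-zw)}\le\frac{w'(w-z)}{(1-w^2)^2}.\tag{2.6}$$
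As long as $w$ stays away from $1$, this gives $G\asymp1$ and $Y\asymp e^{-\Omega}$. This settles the case $p=0$, and the range $x\le3/4$ when $p>0$.

**Step 2: approaching the turning point.** For $1/2\le x<1$ put $v=1-x$. Then $1-w\asymp1/w-w\asymp v^{1/2}$ and $dw/dx\asymp v^{-1/2}$. Therefore
$$\frac d{dx}(w-z)\le Cv^{-1/2}-\eta Nv^{1/2}(w-z).$$
The function
$$\frac C{\eta Nv}+\exp\Big(-\eta N\int_{1/2}^x\sqrt{1-\xi}\,d\xi\Big)$$
is a supersolution, and it exceeds $1$ at $x=1/2$. Thus $w-z\lesssim(Nv)^{-1}$ for $3/4\le x<1$.

Let $x_-=1-N^{-2/3}$. By (2.6), the variation of $\log G$ on $[3/4,x_-]$ is at most
$$CN^{-1}\int_{N^{-2/3}}^\infty v^{-5/2}\,dv\lesssim1 .$$
On the same interval, $1-zw=1-w^2+w(w-z)\asymp v^{1/2}$. Hence $Ye^\Omega\asymp v^{-1/4}\asymp d^{-1/4}$, as required. Moreover $1-z\lesssim N^{-1/3}$ at $x_-$, and therefore on all of $[x_-,1]$.

**Step 3: the transition zone.** Let $x_+=1+p^{-1}N^{-2/3}$. Since $(B-2\Omega)'=2k\sqrt{(h^2-1)_+}$, the function $e^{B-2\Omega}$ is nondecreasing. It equals a constant $R_*$ for $x\ge1$ and is comparable to $R_*$ on $[x_-,1]$.

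The functions $U=X+Z$ and $V=X-Z$ satisfy
$$\frac{dU}{dx}=N(h+1)V,\qquad \frac{dV}{dx}=N(h-1)U .$$
So $K=U^2+N^{2/3}V^2$ satisfies $|dK/dx|\lesssim N^{2/3}K$ on $[x_-,x_+]$. On $[x_-,1]$ we have $V/U=(1-z)/(1+z)\lesssim N^{-1/3}$, so $K\asymp R$ there. With Step 2 we obtain
$$K\asymp N^{1/3}R_*\qquad\text{on }[x_-,x_+].$$
This proves the assertion up to $x=1$.

On $[1,x_+]$ we have
$$J=\tfrac12\big((1-h)U^2+(1+h)V^2\big)\lesssim N^{-1/3}R_* .$$
The last identity in (2.4) gives the opposite bound:
$$J/h\ge\int_{x_-}^1p\,x^{p-1}R\,dx\gtrsim N^{-1/3}R_* .$$
Thus $J\asymp d^{1/2}R_*$, which is the claimed estimate for $D\Phi=e^{-B}J$. Also $D\ge J/K\gtrsim d$.

**Step 4: the oscillatory zone.** For $x\ge x_+$ put
$$I=\frac J{\sqrt{1-h^2}},\qquad g=\frac{-h'}{2k(1-h^2)^{3/2}}=\frac{p\,x^{-p-1}}{2N(1-x^{-2p})^{3/2}} .$$
The function $g$ is positive and decreasing, and $g(x_+)\le1/2$ for small $\varepsilon$. The identity $J^2-(1-h^2)Q^2=(hR-S)^2$ gives $|Q|\le I$. By (2.4), $I'=-gQ'$. Therefore
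$$(I+gQ)'=g'Q,\qquad \big|\big(\log(I+gQ)\big)'\big|\le2|g'| .\tag{2.7}$$
It follows that $I\asymp I(x_+)\asymp R_*$. Since $1-h^2\asymp d$ and $1-h\le D\le2$, the proof is complete. ∎

In particular, for all $t\geq 0$,
$$d^{1/2}e^{-2\Omega}\lesssim\Phi\lesssim d^{-1/2}e^{-2\Omega}.\tag{2.8}$$

Define $t_1$ and $t_2$ by
$$b(t_1)^2=8\Lambda\varepsilon\quad(t_1=\infty\text{ if }p=0),\qquad \varepsilon(1+t_2)^{1+3p}=1 .$$
For small $\varepsilon$ we have $1<t_2<t_1$, and $d\asymp1$ on $[0,t_1]$. By (2.1),
$$\Phi_\lambda\lesssim e^{-2\lambda\tau}\ \text{ on }[0,t_1],\qquad \Phi_\lambda\asymp e^{-2\lambda\tau}\ \text{ on }[0,t_2].\tag{2.9}$$

*Proof of Theorem 2.* Only the formulas for $s\ge2T$ remain. There $d=1$. Since $w(\xi)\le\xi^p$ and $N\asymp T^{1+p}$,
$$\Omega=N\int_{1/T}^xw=N\int_0^xw+O(1).\tag{2.10}$$
For $p<1$, use $2Nx^{1-p}=s^{1-p}/\varepsilon$. For $p=1$, use $N=1/(2\varepsilon)$ and $\int_0^xw=1+\log(x/2)$, valid for $x\ge1$. ∎

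**Lemma 2.2.** *Let $p>0$. Every solution of $\varepsilon y''+by'+\lambda y=0$ satisfies*
$$\frac{\|y(t)\|_\lambda}{\sqrt{\Phi_\lambda(t)}}\lesssim N_\lambda^2\,\frac{\|y(t')\|_\lambda}{\sqrt{\Phi_\lambda(t')}}\qquad(t\ge t'\ge t_1).$$

*Proof.* Let $\mathsf M$ be the matrix of (2.3), let $\mathsf J$ be rotation by $\pi/2$, and let $\mathbf v=(X,Z)$. Write
$$e^{B/2}(y,-y'/k)=\alpha_1\mathbf v+\alpha_2\mathsf J\mathbf v ,$$
so that $\alpha_1^2+\alpha_2^2=\|y\|_\lambda^2/\Phi$.

The Wronskian $\alpha_2R$ is constant because $\mathsf M$ has trace zero. By (2.8) and the monotonicity of $B-2\Omega$, $R(t)\gtrsim N^{-2/3}R(t')$. Hence $|\alpha_2(t)|\lesssim N^{2/3}|\alpha_2(t')|$.

Next, $\alpha_1'\mathbf v+\alpha_2'\mathsf J\mathbf v=\alpha_2[\mathsf M,\mathsf J]\mathbf v$, and the commutator has norm $a$. So $|\alpha_1'|\le a|\alpha_2|$. The integral of $a$ from $t_1$ to the time when $x=2$ is $O(N)$. Thus the loss in this range is $O(N^{5/3})$.

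For $x\ge2$ there is only a constant loss. Indeed, (2.7) holds for every nonzero solution of (2.3), and $I\asymp R$ in that range. ∎

The next lemma says that, up to a constant, the lowest frequency is the slowest at every time. It does not follow from (2.8), whose two sides differ by the unbounded factor $1/d$.

**Lemma 2.3.** *For $\kappa\le\lambda_1\le\lambda_2\le\Lambda$,*
$$\Phi_{\lambda_2}\lesssim e^{-\eta(\lambda_2-\lambda_1)\sigma}\,\Phi_{\lambda_1}.$$

*Proof.* Put $\delta=\lambda_2-\lambda_1$. The function $\omega_\lambda$ is nondecreasing in $\lambda$, and $\partial_\lambda\omega_\lambda\ge1/b$ for $s<T_\Lambda$. Hence $\Omega_{\lambda_2}-\Omega_{\lambda_1}\ge\eta\delta\sigma-C$. With $\Xi_\lambda=\Phi_\lambda e^{2\Omega_\lambda}$, it therefore suffices to prove
$$\Xi_{\lambda_2}/\Xi_{\lambda_1}\lesssim(1+\delta\sigma)^3.\tag{2.11}$$
By (2.2), both $d_{\lambda_1}/d_{\lambda_2}$ and its reciprocal are $\lesssim1+\delta\sigma$.

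If $s\le T_{\lambda_2}$, Proposition 2.1 bounds the ratio in (2.11) by $C(1+\delta\sigma)^{1/2}$. If $s\ge2T_{\lambda_1}$, the ratio is bounded.

Suppose that $T_{\lambda_1}\le s\le2T_{\lambda_1}$. Write $(X,Z)=\sqrt R(\cos\varphi,\sin\varphi)$ with $\varphi(0)=0$. Then
$$\varphi'=kD=k-\tfrac a2\sin2\varphi,\qquad R'=aR\cos2\varphi .$$
Vary $k$ while keeping $a$ fixed. The derivative $\psi=\partial_k\varphi$ solves $\psi'=1-a\psi\cos2\varphi$ with $\psi(0)=0$. Thus $R\psi=\int_0^tR$.

Since $p\le1$, the function $(1/h)'=p/(sh)$ is nonincreasing. The last identity in (2.4) then gives $RD/h\ge\frac p{sh}\int_0^tR$. Consequently
$$0\le\psi\le sD/p .$$
At the time under consideration, $h\le1$ for all $\lambda\in[\lambda_1,\lambda_2]$. So $h^2\cos^22\varphi\le1-h^2\sin^22\varphi\le2D$, and
$$\partial_k(kD)=1-a\psi\cos2\varphi\ge-\frac{2\sqrt2}p\,ksD^{3/2}.$$
Equivalently,
$$\partial_k\big[(kD)^{-1/2}\big]\le\frac{\sqrt2\,s}{p\sqrt k}.$$
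Integrate between $k_i=\sqrt{\lambda_i/\varepsilon}$, $i=1,2$. Since $k_1\asymp k_2$ and $s(k_2-k_1)\lesssim\delta\sigma$, we get
$$D_{\lambda_2}^{-1/2}\lesssim D_{\lambda_1}^{-1/2}+\delta\sigma .$$
As $D_{\lambda_1}\le2$, Proposition 2.1 yields
$$\frac{\Xi_{\lambda_2}}{\Xi_{\lambda_1}}\asymp\Big(\frac{d_{\lambda_2}}{d_{\lambda_1}}\Big)^{1/2}\frac{D_{\lambda_1}}{D_{\lambda_2}}\lesssim(1+\delta\sigma)^{5/2}.$$

Finally, if $T_{\lambda_2}<s<T_{\lambda_1}$, insert the intermediate $\lambda$ with $T_\lambda=s$ and multiply the two bounds already obtained. ∎

From now on an omitted index again means $\lambda=\kappa$.

**Lemma 2.4.** *Let $p>0$. Then $\Theta$ has a unique positive zero $x_*$, and $x_*>1$. For each fixed $x_0\in(0,1)$,*
$$\Phi\lesssim e^{-\eta N(x_*-x)}\Psi\quad(x_0\le x\le x_*),\qquad x^{2p}\Psi\lesssim e^{-\eta N(x-x_*)}\Phi\quad(x\ge x_*).$$

*Proof.* The derivative $\Theta'$ is positive on $(0,2^{1/(2p)})$. Beyond that interval it is negative and decreases to $-\infty$. This gives the zero $x_*$. It also gives $\Theta\ge\eta(x_*-x)$ on $[x_0,x_*]$, and $\Theta\le-\eta(x-x_*)$ for $x\ge x_*$.

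By (2.10), $\Omega-\kappa\tau=N\Theta(x)+O(1)$. Now apply (2.8). The factors $1/d$ and $x^{2p}$ are bounded by $C(1+N|x-x_*|)^2$, so they are absorbed by decreasing $\eta$. ∎

## 3. Time-dependent coefficients

Replace $A$ by $m(0)A$ and $m(\cdot)$ by $m(\cdot/m(0))/m(0)$. This leaves the equations unchanged. We may therefore assume
$$m(0)=1,\qquad A=A_0,\qquad \nu=\kappa,\qquad \mu\le1 .$$
Fix $\Lambda\ge8\kappa/\mu$. This is the condition of Theorem 4 in the new normalization.

Let $c_\varepsilon=m(|A^{1/2}u_\varepsilon|^2)$ and $c_0=m(|A^{1/2}u|^2)$. In Theorem A choose $\beta$ so that $W_\beta\lesssim s^{-8}$. Then both coefficients are Lipschitz and satisfy
$$c\ge\mu,\qquad |c-1|+|c'|\le Ms^{-8}\quad\text{a.e.},\tag{3.1}$$
with $M$ independent of $\varepsilon$. Under $(\mathrm H_1)$ we also have
$$|c_\varepsilon-c_0|\lesssim\big(|A^{1/2}u_\varepsilon|+|A^{1/2}u|\big)|A^{1/2}\rho|\lesssim\varepsilon s^{-8}.\tag{3.2}$$

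In this section $c$ satisfies (3.1), and $y$ solves
$$\varepsilon y''+by'+\lambda c(t)y=f.\tag{3.3}$$

**Lemma 3.1 (low frequencies).** *Let $f=0$, $y(0)=y_0$, $y'(0)=y_1$, and put $\chi=\exp\big(-\lambda\int_0^t(c-1)/b\big)$. Uniformly for $\lambda\in[\kappa,\Lambda]$, we have $\chi\asymp1$ and*
$$|y-y_0\chi Y_\lambda|+\varepsilon|y'-y_0\chi Y_\lambda'|\lesssim\varepsilon(|y_0|+|y_1|)\sqrt{\Phi_\lambda}.\tag{3.4}$$
*Consequently,*
$$\|y\|_\lambda=\Big(\chi|y_0|+O\big(\sqrt\varepsilon(|y_0|+|y_1|)\big)\Big)\sqrt{\Phi_\lambda}.\tag{3.5}$$

*Proof.* In this proof we drop the index $\lambda$. The bound $\chi\asymp1$ follows from (3.1). By linearity it suffices to treat $y_0=1$ and $y_1\in\{0,1\}$.

*The range $t\le t_1$.* As long as $y>0$, the function $\zeta=y'/y-Y'/Y$ satisfies
$$\varepsilon\zeta'+\Big(b+2\varepsilon\frac{Y'}Y\Big)\zeta+\varepsilon\zeta^2=-\lambda(c-1),\qquad \zeta(0)=y_1.\tag{3.6}$$
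By (2.1) and (2.5), the bracket is at least $b-4\Lambda\varepsilon/b\ge b/2\ge1/(2s)$.

Let $K_1=2+4\Lambda M$. At a first time when $|\zeta|=K_1s^{-7}$ we would have, for small $\varepsilon$,
$$\varepsilon|\zeta|'\le s^{-8}\big(-K_1/2+\varepsilon K_1^2+\Lambda M\big)<\varepsilon(K_1s^{-7})'.$$
This is impossible. Hence $|\zeta|\le K_1s^{-7}$, and $y=Y\exp\int_0^t\zeta$ stays positive on $[0,t_1]$.

Divide (3.6) by $b$ and integrate:
$$\log\frac yY=\log\chi-\varepsilon\int_0^t\frac1b\Big(\zeta'+\zeta^2+2\zeta\frac{Y'}Y\Big)=\log\chi+O(\varepsilon).$$
Here we integrated $\zeta'/b$ by parts and used $|Y'/Y|\le2\Lambda s$. Since $y'-\chi Y'=(y/Y-\chi)Y'+\zeta y$, estimate (3.4) follows on $[0,t_1]$.

*The range $t\ge t_1$, for $p>0$.* Put $\alpha=y(t_1)/Y(t_1)$, $\tilde y=y-\alpha Y$ and $n=\|\tilde y\|_\lambda/\sqrt\Phi$. Then $\tilde y(t_1)=0$ and $\tilde y'(t_1)=\zeta(t_1)y(t_1)$. Since $1+t_1\asymp T$, we have $n(t_1)\lesssim T^{-7}$. Moreover
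$$\varepsilon\tilde y''+b\tilde y'+\lambda\tilde y=-\lambda(c-1)y .$$
Apply Duhamel's formula and Lemma 2.2. Using $N\lesssim T^2$ and $k\lesssim T$, we obtain
$$n(t)\lesssim N^2T^{-7}+N^2k\int_{t_1}^ts^{-8}(1+n)\lesssim T^{-2}\Big(1+\sup_{[t_1,t]}n\Big).$$
Since $T^{-2}\lesssim\varepsilon$, this gives $n\lesssim\varepsilon$. Also $|\alpha-\chi(t)|\lesssim\varepsilon+T^{-6}\lesssim\varepsilon$. This proves (3.4). ∎

**Lemma 3.2 (high frequencies).** *Uniformly for $\lambda\ge\Lambda$, if $f=0$ then*
$$\|y(t)\|_\lambda^2\lesssim e^{-\eta\sigma}\,\Phi(t)\,\|y(0)\|_\lambda^2.\tag{3.7}$$
*For general $f$ and $1\le t\le t_1$,*
$$e^{8\kappa\tau(t)}\|y(t)\|_\lambda^2\lesssim\|y(1)\|_\lambda^2+\frac1\lambda\int_1^te^{8\kappa\tau}\frac{f^2}b.\tag{3.8}$$

*Proof.* Define
$$\gamma=\min\Big\{\frac{4\kappa}b,\frac a2\Big\},\qquad q=\frac{\lambda c}\varepsilon-a\gamma+\gamma^2,\qquad v=y'+\gamma y,\qquad F=y^2+\frac{v^2}q .$$
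We have $2\gamma^2\le a\gamma\le4\kappa/\varepsilon\le\lambda c/(2\varepsilon)$. Thus $q\asymp\lambda/\varepsilon$ and $F\asymp\|y\|_\lambda^2$. From $v'=-(a-\gamma)v-qy+\gamma'y+f/\varepsilon$ we get
$$F'=-2\gamma F-2(a-2\gamma)\frac{v^2}q+\frac{2\gamma'yv}q-\frac{q'v^2}{q^2}+\frac{2vf}{\varepsilon q}.\tag{3.9}$$

The third and fourth terms are together bounded in absolute value by $\ell F$, where $\ell=|\gamma'|/\sqrt q+|q'|/q$. The function $a\gamma$ is monotone, and $\gamma$ has at most two intervals of monotonicity. With the bounds above and (3.1), this gives $\int_0^\infty\ell\lesssim1$.

If $f=0$, it follows that $F(t)\lesssim F(0)\exp(-2\int_0^t\gamma)$. By (2.1), $\gamma\ge\omega$ everywhere, and $\gamma-\omega\ge2\kappa/b$ while $b^2\ge8\kappa\varepsilon$. Hence $\int_0^t\gamma\ge\Omega+\eta\sigma-C$. By (2.8) and (2.2), $e^{-2\Omega}\lesssim\sigma^{1/2}\Phi$. This proves (3.7).

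For $t\le t_1$ we have $\gamma=4\kappa/b\le a/4$. The second and last terms in (3.9) then sum to at most $f^2/(\varepsilon^2aq)\lesssim f^2/(\lambda b)$. Gronwall's lemma gives (3.8). ∎

We also need a first-order estimate. Let $j\ge0$ and $0\le t'\le t\le t_1$, and let $v$ be a locally Lipschitz $H$-valued function. Then
$$|\varepsilon v'+bv|\le C_1b^{1-j}Y\ \text{ on }[t',t]\quad\Longrightarrow\quad|v(t)|\le|v(t')|e^{B(t')-B(t)}+2C_1b(t)^{-j}Y(t).\tag{3.10}$$
Indeed, $Y'/Y\ge-a/2$ by (2.5) and (2.1). So $(e^Bb^{-j}Y)'\ge\frac a2e^Bb^{-j}Y$, and we integrate $(e^Bv)'$. The same inequality shows that $e^{B(t')-B(t)}\le Y(t)/Y(t')$.

## 4. Proof of Theorem 1

By the spectral theorem, identify $H$ with an $L^2$ space and $A$ with multiplication by a function $\lambda\ge\kappa$. By uniqueness for the linear equation with coefficient $c_\varepsilon$, the components $y$ of $u_\varepsilon$ solve (3.3) with $c=c_\varepsilon$ and $f=0$. Integrating over the spectral variable, we have
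$$E_\varepsilon=\int\lambda\|y\|_\lambda^2,\qquad |Au_\varepsilon|^2+\varepsilon|A^{1/2}u_\varepsilon'|^2=\int\lambda^2\|y\|_\lambda^2 .$$

**(1)** For $\lambda\le\Lambda$ use (3.5) and Lemma 2.3. For $\lambda>\Lambda$ use (3.7). This gives
$$|Au_\varepsilon|^2+\varepsilon|A^{1/2}u_\varepsilon'|^2\lesssim\Phi .$$
For $t\ge t_1$ we have $b^2\lesssim\varepsilon$, so $b^2|u_\varepsilon'|^2\lesssim\Phi$. For $t\le t_1$ we have $|\varepsilon u_\varepsilon''+bu_\varepsilon'|=c_\varepsilon|Au_\varepsilon|\lesssim Y$, and (3.10) with $j=1$ gives the same bound.

**(2)** Take $\Lambda\ge\lambda_0$. For some integer $n$, the set where $\lambda\le\lambda_0$, $y_0\ne0$ and $|y_1|\le n|y_0|$ has positive measure. On this set, (3.5) and Lemma 2.3 give, for small $\varepsilon$,
$$\|y\|_\lambda^2\gtrsim y_0^2\,\Phi_\lambda\gtrsim y_0^2\,\Phi_{\lambda_0}.$$
Integration proves the lower bound.

The estimates used in (1) also give
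$$\frac{E_\varepsilon}\Phi\lesssim\int_{\{\lambda\le\Lambda\}}y_0^2\,e^{-\eta(\lambda-\kappa)\sigma}+\varepsilon+e^{-\eta\sigma}.$$
We have $\sigma\to\infty$ as $(\varepsilon,t)\to(0,\infty)$. If $\Pi u_0=0$, the right side tends to zero by dominated convergence.

**(3)** Fix $\varepsilon$. For large $t$ we have $\gamma=a/2$, and $q\ge\lambda\mu/(2\varepsilon)$ for every $\lambda\ge\kappa$. Identity (3.9) then applies to all components and gives
$$|(e^BF)'|\le C_\varepsilon(|a'|+|c_\varepsilon'|)\,e^BF .$$
The coefficient is integrable and independent of $\lambda$. Hence $e^B\int\lambda F$ has a finite limit. The limit is positive because a nonzero component never has $F=0$. Finally, $F/\|y\|_\lambda^2\to1$ as $t\to\infty$, uniformly over the nonzero components. ∎

## 5. Proofs of Theorems 3 and 4

Let $P=\mathbf 1_{[\kappa,\Lambda]}(A)$ and $P^\perp=1-P$. We have $u(t)=\exp(-A\int_0^tc_0/b)u_0$, and $\int_0^tc_0/b=\tau+O(1)$ by (3.1). Thus, for each fixed $n\ge0$,
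$$|A^nu|\lesssim\sqrt\Psi,\qquad |A^nP^\perp u|\lesssim e^{-\Lambda\tau}\qquad(t\ge1).\tag{5.1}$$
For $n\le1$ these bounds hold for all $t\ge0$.

For $t\ge1$ we have $e^{-B}\le2^{-1/\varepsilon}$. Also $\Phi\gtrsim d^{1/2}e^{-B}$ by (2.8), and $d$ is bounded below by a fixed power of $\varepsilon$. Therefore
$$e^{-B}\lesssim\varepsilon^2\sqrt\Phi\qquad(t\ge1).\tag{5.2}$$

### The upper bound in Theorem 3

For $t\le1$, (1.4) follows from Theorem A. For $t\ge1$, we may replace $r'$ by $\rho'$, by (5.2) and because $\theta_0\in D(A^{1/2})$.

For $t\ge t_2$, Theorem 1, (5.1) and the triangle inequality give
$$\Delta_j\lesssim\Phi+(1+\varepsilon b^{-2})\Psi\lesssim\Phi+\Psi .$$
For $p>0$ the last step uses $\varepsilon b^{-2}=x^{2p}/(4\kappa)$ and Lemma 2.4.

It remains to treat $1\le t\le t_2$. There $Y^2\asymp\Phi\asymp\Psi$, by (2.5) and (2.9).

*High frequencies.* The difference $\rho$ solves
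$$\varepsilon\rho''+b\rho'+c_\varepsilon A\rho=f:=(c_0-c_\varepsilon)Au-\varepsilon u''.$$
Since $u''=-(c_0/b)'Au+(c_0/b)^2A^2u$ almost everywhere, (3.2) and (5.1) give $|A^{1/2}P^\perp f|\lesssim\varepsilon b^{-2}e^{-\Lambda\tau}$.

Multiply (3.8) by $\lambda^j$ and integrate over $\lambda>\Lambda$. Using Theorem A at $t=1$, and $\Lambda\ge8\kappa$, we obtain
$$|A^{j/2}P^\perp\rho|^2+\varepsilon|A^{(j-1)/2}P^\perp\rho'|^2\lesssim\varepsilon^2e^{-8\kappa\tau}\le\varepsilon^2\Psi.\tag{5.3}$$
If $j=2$, the function $v=P^\perp\rho'$ therefore satisfies $|\varepsilon v'+bv|\lesssim\varepsilon Y$. Also $|v(1)|\lesssim\varepsilon$. By (3.10), $b|P^\perp\rho'|\lesssim\varepsilon\sqrt\Psi$.

*Low frequencies.* By (1.1), $v=Pu_\varepsilon''$ is locally Lipschitz, $|v(0)|\lesssim1/\varepsilon$, and
$$\varepsilon v'+bv=-b'Pu_\varepsilon'-c_\varepsilon'APu_\varepsilon-c_\varepsilon APu_\varepsilon' .$$
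Since $AP$ is bounded, Theorem 1 bounds the right side by $CY/b$ on $[0,t_1]$. From (3.10) and (5.2),
$$|Pu_\varepsilon''|\lesssim b^{-2}Y\qquad(1\le t\le t_1).\tag{5.4}$$
Hence, on $[1,t_2]$,
$$bP\rho'+c_0AP\rho=(c_0-c_\varepsilon)APu_\varepsilon-\varepsilon Pu_\varepsilon''=O\big(\varepsilon b^{-2}\sqrt\Psi\big).\tag{5.5}$$
The propagator of this first-order equation from $t'$ to $t$ has norm $\lesssim e^{-\kappa(\tau(t)-\tau(t'))}$. Duhamel's formula gives
$$|P\rho|\lesssim\varepsilon\sqrt\Psi\Big(1+\int_1^tb^{-3}\Big)\lesssim\varepsilon s^{1+3p}\sqrt\Psi .$$
By (5.5), $b|P\rho'|$ obeys the same bound. Since $AP$ is bounded and $\varepsilon\le b^2$ on $[1,t_2]$, this completes the proof of (1.4).

### The lower bound in Theorem 3

It suffices to treat $\Delta_1$. Let $\mathbf e=\Pi u_0/|\Pi u_0|$, $y=\langle u_\varepsilon,\mathbf e\rangle$ and $\bar y=\langle u,\mathbf e\rangle$. Then
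$$\Delta_1\ge\kappa(\bar y-y)^2,\qquad \bar y\asymp\sqrt\Psi .$$

*The range $\varepsilon b^{-2}\le\eta_0$.* Here $\eta_0\le1/(8\Lambda)$ is a small constant, to be fixed shortly. By Lemma 3.1, $y\asymp Y$ on $[0,t_1]$. By Theorem 1, the function $v=-y'/y$ satisfies $|v|\lesssim1/b$. The equation for $y$ reads
$$bv=\kappa c_\varepsilon+\varepsilon y''/y=\kappa c_\varepsilon+\varepsilon(v^2-v').\tag{5.6}$$
By (5.4), for $t\ge1$ we have $bv\ge\kappa\mu-C\varepsilon b^{-2}$. Fix $\eta_0$ so that this is at least $\kappa\mu/2$ in the present range.

Dividing (5.6) by $b$ and integrating gives
$$\log\frac{\bar y}y=\kappa\int_0^t\frac{c_\varepsilon-c_0}b+\varepsilon\int_0^t\frac{v^2}b-\varepsilon\int_0^t\frac{v'}b .$$
The first term is $O(\varepsilon)$, by (3.2). The second is at least $\eta\varepsilon\int_1^tb^{-3}$. The third is $O(\varepsilon s^{2p})$, after integration by parts.

Hence there is $t_0$, independent of $\varepsilon$, such that $\log(\bar y/y)\ge\eta\varepsilon s^{1+3p}$ for $t\ge t_0$ in this range. It follows that
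$$\bar y-y\gtrsim\min\{1,\varepsilon s^{1+3p}\}\sqrt\Psi .$$
Since $\Phi\lesssim\Psi$ here by (2.9), this is the required bound. It also completes the case $p=0$.

*The range $\varepsilon b^{-2}\ge\eta_0$, for $p>0$.* Now $x\ge x_0:=(4\kappa\eta_0)^{1/(2p)}$. The condition $|s-x_*T|\ge K_0\sqrt\varepsilon$ means $N|x-x_*|\ge K_0\sqrt\kappa$.

If $x<x_*$, Theorem 1(1) gives
$$|\bar y-y|\ge\eta\sqrt\Psi-C\sqrt\Phi .$$
If $x>x_*$, Theorem 1(2), (5.1) and (5.2) give
$$\sqrt{\Delta_1}\ge\eta\sqrt\Phi-Cx^p\sqrt\Psi-C\varepsilon^2\sqrt\Phi .$$
For $K_0$ large, Lemma 2.4 shows in both cases that $\Delta_1\gtrsim\Psi+\Phi$. ∎

### Proof of Theorem 4

Put $\tilde u=\mathcal M(t,A)u$.

*Low frequencies.* For $\lambda\le\Lambda$, let $\chi_0$ and $\chi_\varepsilon$ be the factors in Lemma 3.1 corresponding to $c_0$ and $c_\varepsilon$. The component of $\tilde u$ is $y_0\chi_0Y_\lambda$. By (3.2), $|\chi_\varepsilon-\chi_0|\lesssim\varepsilon$. Thus (3.4) and Lemma 2.3 give
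$$|A^{1/2}P(u_\varepsilon-\tilde u)|^2\lesssim\varepsilon^2\Phi .$$

*High frequencies, $t\le t_2$.* We have $P^\perp\tilde u=\mathcal M(t,\Lambda)P^\perp u$. Apply (1.4) to the scalar problem with $A=\Lambda$, $m\equiv1$ and data $(1,0)$. Together with (2.9), this gives $|\mathcal M(t,\Lambda)-1|\lesssim\varepsilon s^{1+3p}$.

Now use (5.1), together with (5.3) for $t\ge1$ and Theorem A for $t\le1$:
$$|A^{1/2}P^\perp(u_\varepsilon-\tilde u)|\lesssim\varepsilon\sqrt\Psi+\varepsilon s^{1+3p}e^{-\Lambda\tau}\lesssim\varepsilon\sqrt\Phi .$$

*High frequencies, $t\ge t_2$.* Here $\sigma\ge\varepsilon^{-(1+p)/(1+3p)}\ge\varepsilon^{-1/2}$. By (3.7), (5.1) and Lemma 2.3,
$$|A^{1/2}P^\perp u_\varepsilon|^2+|A^{1/2}P^\perp\tilde u|^2\lesssim e^{-\eta\sigma}\Phi+\Phi_\Lambda\lesssim e^{-\eta\sigma}\Phi\lesssim\varepsilon^2\Phi .$$
This completes the proof. ∎
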